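\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Anisotropic Fermi liquid theory of dipolar fermions beyond the Hartree-Fock level: the Landau interaction in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the Landau interaction of the single-component dipolar Fermi gas in three dimensions through the order $\lambda^3\ln\lambda$ in the coupling $\lambda$. This is the last order which does not depend on the short-range potential. The result is in closed form, contains all partial waves, and applies to both uniaxial and biaxial dipolar interactions. The tri-diagonal Landau matrices of the Hartree-Fock theory become five-diagonal. We obtain exact coefficients for the Fermi surface, Fermi velocity, equation of state and specific heat, and the second order biaxial nematic susceptibility. The correlation energy is proportional to $4\pi^2+16\ln2+17$, which decides between two numerical values that differ by more than a factor of two. Correlations reverse the sign of the leading correction to the specific heat. They also increase the separation between the polar zero sound and the particle-hole continuum by a factor $e^{2/3}$, even as $\lambda\to0$.
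\end{abstract}
\maketitle

\section{Introduction}

The low energy properties of a normal Fermi liquid follow from the Landau interaction $f(\vec k,\vec k')$ between its quasiparticles \cite{lp}. This function is known beyond the first order for only a few microscopic models. The classic example is the dilute gas with short-range forces solved by Abrikosov and Khalatnikov \cite{ak}. Second order results also exist for two-dimensional dipolar gases \cite{lu2012,lu2013} and for Landau parameters of nuclear matter \cite{kaiser2006}.

Dipolar Fermi gases in three dimensions (3D) realize Fermi liquids with explicit anisotropy. Their Fermi surface deformation \cite{miyakawa} has been observed with magnetic atoms \cite{aikawa}, and recently with microwave-shielded polar molecules \cite{biswas}. The molecular interaction is considerably stronger, and it can be tuned from a uniaxial to a biaxial form.

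The Landau theory of these gases was constructed at the first order by Fregoso {\it et al.} \cite{fregoso} and by Chan, Wu, Lee and Das Sarma \cite{chan}. It gives tri-diagonal Landau matrices, from which Ref.~\cite{chan} derived effective masses, susceptibilities and zero sound. Ronen and Bohn studied the self-consistent Hartree-Fock problem \cite{ronen}. However, the first order corrections to the energy and the specific heat vanish, and correlations contribute already to their leading terms. The available results on correlations are numerical. Liu and Yin evaluated the second order energy by Monte Carlo integration \cite{liu}. Krieg {\it et al.} did the same for the self-energy \cite{krieg}, and found the Fermi surface and velocity coefficients to two digits. The correlation energies implied by these two works disagree. A variational study of shielded molecules is given in Ref.~\cite{shi}. To our knowledge, the 3D Landau interaction has not been obtained beyond the first order.

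In this article we derive it at the second order, together with the logarithmic part of the third order. A self-energy calculation fixes only the Landau matrix elements with $l\le1$ or $l'\le1$, whereas our result contains all of them. We use the energy functional method of Ref.~\cite{ak}. The new step is to slice momentum space into the planes containing $\vec k$ and $\vec k'$, in each of which the integrals are elementary. Our theory is a weak coupling expansion for the normal state, at temperatures above the pairing transition and far below the Fermi energy. The coefficients are exact, but we make no statement on the convergence of the series.

In Sect.~\ref{sect:model}, the interaction and the energy functional are defined. The Landau interaction is derived in Sect.~\ref{sect:landau}, with the main result in Eqs.~(\ref{eq:main}), (\ref{eq:Phi}) and (\ref{eq:total}). The self-energy, Fermi surface and velocity are obtained in Sect.~\ref{sect:self} and compared with earlier work. The Landau matrices are given in Sect.~\ref{sect:matrix}, the thermodynamic quantities in Sect.~\ref{sect:thermo}, and the polar zero sound in Sect.~\ref{sect:sound}. Sect.~\ref{sect:concl} contains the conclusions.

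\section{The dipolar interaction and the energy functional}
\label{sect:model}

We set $\hbar=m=k_{f0}=1$, where $k_{f0}$ is the Fermi wavevector of the free gas. The free density of states is then $N_0=1/2\pi^2$. A general dipolar interaction is specified by a real, symmetric, traceless matrix $Q$ as
\begin{equation}
V(\vec r)=-\frac{3\pi}{2}\frac{v(\vec r)}{r^3},\qquad
N_0V(\vec q)=v(\vec q)\equiv\hat q\cdot Q\hat q .
\label{eq:V}
\end{equation}
We write $\tau_j={\rm tr}\,Q^j$. For dipoles $d$ aligned along $\hat z$, and with $\lambda=md^2k_{f0}/3\pi^2\hbar^2$ as in Ref.~\cite{chan},
\begin{equation}
Q=g\big(\hat z\hat z-\tfrac13\big),\qquad v(\vec q)=uP_2(\cos\theta_q),\qquad g=6\pi\lambda,\quad u=4\pi\lambda .
\end{equation}
We call this the uniaxial case. It has $\tau_2=3u^2/2$ and $\tau_3=3u^3/4$. In general, $\lambda$ denotes the order of magnitude of $Q$.

A real potential deviates from Eq.~(\ref{eq:V}) inside a radius $r_*$. We take $r_*$ of the order of the dipolar length, so that $r_*=O(\lambda)$, and we assume that there is no scattering resonance. As shown in Sect.~\ref{sect:log}, the core then matters only at $O(\lambda^3)$.

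Consider the scattering $\vec k_1,\vec k_2\to\vec k_3,\vec k_4$. Its antisymmetrized amplitude is $V(\vec k_3-\vec k_1)-V(\vec k_3-\vec k_2)$, and its energy cost is $(\vec k_3-\vec k_1)\cdot(\vec k_3-\vec k_2)$. To the second order, the energy density for quasiparticle occupations $n_i=n(\vec k_i)$ is \cite{ak,lp}
\begin{align}
{\cal E}&=\int_1\frac{k_1^2}{2}n_1-\frac1{2N_0}\int_{12}v(\vec k_1-\vec k_2)n_1n_2
-\frac1{4N_0^2}\int_{123}W(\vec k_1,\vec k_2;\vec k_3)\,n_1n_2(1-2n_3),
\label{eq:E}\\
W(\vec k_1,\vec k_2;\vec k_3)&=\frac{[v(\vec k_3-\vec k_1)-v(\vec k_3-\vec k_2)]^2}{(\vec k_3-\vec k_1)\cdot(\vec k_3-\vec k_2)},
\end{align}
where $\int_i=\int d^3k_i/(2\pi)^3$ and poles are taken as principal values. The term $n_1n_2n_3n_4$ has dropped out because the denominator is odd under $(1,2)\leftrightarrow(3,4)$. No cutoff is needed, since $W=O(k_3^{-4})$ at large $k_3$. The shape of the Fermi sea is found by minimizing Eq.~(\ref{eq:E}), which accounts for the anomalous terms of Kohn and Luttinger \cite{kl}. For a density modulation with a small wavevector $\vec q$, the Hartree term $v(\vec q)$ must be added to $F=N_0f$.

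The second variation of the last term in Eq.~(\ref{eq:E}) is the correlation part of the Landau interaction, $F_c=F_{pp}+F_{ph}$, with
\begin{align}
F_{pp}&=\frac1{4\pi}\int d^3p\,\big(n_p-\tfrac12\big)W(\vec k,\vec k';\vec p),\nonumber\\
F_{ph}&=\frac1{4\pi}\int d^3p\;n_p\big[W(\vec k',\vec p;\vec k)+W(\vec k,\vec p;\vec k')\big].
\label{eq:Fc}
\end{align}
At this order $n_p$ is the unit ball, and $\vec k,\vec k'$ are unit vectors.

We will use the first order self-energy and Fermi surface of Ref.~\cite{chan}. Being linear in $Q$, they hold for any $Q$. With $v=v(\vec k)$, they read
\begin{equation}
\Sigma_1|_{k=1}=-v/6,\qquad \partial_k\Sigma_1|_{k=1}=-v/4,\qquad k_f=1+v/6 .
\label{eq:first}
\end{equation}

\section{Landau interaction beyond the Hartree-Fock level}
\label{sect:landau}

Let $\theta$ be the angle between $\vec k$ and $\vec k'$, and put $s=\sin\frac\theta2$, $c=\cos\frac\theta2$. We choose orthonormal vectors $\hat e_{1,2,3}$ such that
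\begin{equation}
\vec k=c\,\hat e_2+s\,\hat e_1,\qquad \vec k'=c\,\hat e_2-s\,\hat e_1 .
\end{equation}
The half-planes bounded by the line through $\vec k$ and $\vec k'$ are labeled by $\hat e_\rho=\hat e_2\cos\phi+\hat e_3\sin\phi$. Within one of them,
\begin{equation}
v(\hat e_1\cos\alpha+\hat e_\rho\sin\alpha)={\rm const}+B\cos2\alpha+C\sin2\alpha,\qquad
B=\tfrac12(Q_{11}-Q_{\rho\rho}),\quad C=Q_{1\rho}.
\end{equation}
We also define
\begin{equation}
T=\frac cs\cos\phi,\qquad \psi=\arctan T,\qquad L=\ln(1+T^{-2})=-2\ln|\sin\psi|,\qquad y=\cos^2\psi .
\end{equation}
Under $\phi\to\phi+\pi$, $B^2$ and $C^2$ are unchanged while $T$ changes sign. Terms odd in $T$ which multiply $B^2$ or $C^2$ therefore vanish in the average $\langle\cdots\rangle_\phi$.

\subsection{The particle-particle channel}

We locate $\vec p$ in its half-plane by the angles $\alpha_1>\alpha_2$ which $\vec p-\vec k$ and $\vec p-\vec k'$ make with $\hat e_1$. Let $r_1,r_2$ be the lengths of these two vectors. Put $\gamma=\alpha_1-\alpha_2\in(0,\pi)$ and $\sigma=\alpha_1+\alpha_2\in(\gamma,2\pi-\gamma)$. By the law of sines, the distance of $\vec p$ from the line is $\rho=s(\cos\gamma-\cos\sigma)/\sin\gamma$. The volume element is $\rho\,r_1r_2\,d\phi\,d\alpha_1d\alpha_2/\sin\gamma$.

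The denominator of $W$ is $r_1r_2\cos\gamma$, and its numerator is $4\sin^2\gamma\,(C\cos\sigma-B\sin\sigma)^2$. Both lengths cancel, leaving
\begin{equation}
W\,d^3p=2s\,\frac{\cos\gamma-\cos\sigma}{\cos\gamma}\,(C\cos\sigma-B\sin\sigma)^2\,d\phi\,d\gamma\,d\sigma .
\end{equation}
The $BC$ term vanishes in the $\sigma$ integral. With $\gamma=\frac\pi2+\xi$, this integral gives $2s\{B^2[\frac\pi2-h_B(\xi)]+C^2[\frac\pi2-h_C(\xi)]\}\,d\phi\,d\xi$, where
\begin{equation}
h_B=\xi+\tfrac13\sin\xi\cos\xi+\tfrac23\cot\xi,\qquad
h_C=\xi-\tfrac13\sin\xi\cos\xi+\tfrac43\cot\xi .
\end{equation}

The Pauli factor does not depend on $\sigma$. Indeed $p^2-1=2s\rho(\cot\gamma+T)$, so that $n_p-\frac12=\frac12{\rm sgn}(\xi-\psi)$. The constants $\frac\pi2$ give a term odd in $\psi$, which drops out. For an odd function $h$, we have $\int_{-\pi/2}^{\pi/2}{\rm sgn}(\xi-\psi)\,h\,d\xi=2\int_{|\psi|}^{\pi/2}h\,d\xi$. Hence
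\begin{equation}
F_{pp}=s\Big\langle (B^2+C^2)\Big(\frac{\psi^2}2-\frac{\pi^2}8\Big)-(B^2-C^2)\frac y6-(B^2+2C^2)\frac L3\Big\rangle_\phi .
\label{eq:pp}
\end{equation}

\subsection{The particle-hole channel}

In the first term of $F_{ph}$ we set $\vec p=\vec k-r\hat a$, with $\hat a=\hat e_1\cos\alpha+\hat e_\rho\sin\alpha$. The Fermi sea is $0<r<2\vec k\cdot\hat a$. The denominator of $W$ is $2sr\cos\alpha$, and its numerator is $4\sin^2\alpha\,(C\cos\alpha-B\sin\alpha)^2$. The second term follows from $\hat e_1\to-\hat e_1$, which only reverses the sign of $C$. After the $r$ integral, and with $\alpha=\frac\pi2+\xi$,
\begin{equation}
F_{ph}=-4s\Big\langle\int_{-\pi/2}^{\psi}d\xi\;M\,\frac{(T\cos\xi-\sin\xi)^2}{\sin\xi}\Big\rangle_\phi,\qquad
M=\cos^3\xi\,(B^2\cos^2\xi+C^2\sin^2\xi).
\end{equation}
Keeping the part even in $T$, we find $F_{ph}=4s\langle S_1+S_2\rangle_\phi$, where
\begin{align}
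S_1&=\int_{|\psi|}^{\pi/2}d\xi\,M\,\frac{T^2\cos^2\xi+\sin^2\xi}{\sin\xi}
=B^2\Big(\frac{T^2L}2-\frac12+\frac y4+\frac{y^2}{12}+\frac{y^3}3\Big)+C^2\Big(\frac{5y^2}{12}-\frac{y^3}3\Big),\nonumber\\
S_2&=2T\int_0^\psi d\xi\,M\cos\xi
=B^2\Big(\frac{5T\psi+5}8-\frac{5y}{24}-\frac{y^2}{12}-\frac{y^3}3\Big)
+C^2\Big(\frac{T\psi+1}8-\frac y{24}-\frac{5y^2}{12}+\frac{y^3}3\Big).
\end{align}
Here $T^2y=1-y$ has been used. The sum is
\begin{equation}
F_{ph}=s\Big\langle B^2\Big(2T^2L+\frac{5T\psi+1}2\Big)+C^2\,\frac{T\psi+1}2+(B^2-C^2)\frac y6\Big\rangle_\phi .
\label{eq:ph}
\end{equation}

\subsection{Closed form of the second order interaction}

The terms in $y$ cancel between Eqs.~(\ref{eq:pp}) and (\ref{eq:ph}), and we arrive at
\begin{equation}
F_c(\vec k,\vec k')=s\,\big\langle B^2\Phi_B+C^2\Phi_C\big\rangle_\phi ,
\label{eq:main}
\end{equation}
where
\begin{equation}
\Phi_B=\frac{\psi^2+5T\psi+1}2-\frac{\pi^2}8+\Big(2T^2-\frac13\Big)L,\qquad
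\Phi_C=\frac{\psi^2+T\psi+1}2-\frac{\pi^2}8-\frac23L .
\label{eq:Phi}
\end{equation}

The last average can also be performed. With $Q_-=\frac12(Q_{22}-Q_{33})$, we have $B=\frac34Q_{11}-\frac12(Q_-\cos2\phi+Q_{23}\sin2\phi)$ and $C=Q_{12}\cos\phi+Q_{13}\sin\phi$. Denote $(\cdots)_j=\langle\cdots\cos2j\phi\rangle_\phi$, $b_j=(\Phi_B)_j$ and $c_j=(\Phi_C)_j$. Then
\begin{equation}
F_c=s\Big\{\frac{9b_0}{16}Q_{11}^2-\frac{3b_1}4Q_{11}Q_-+\frac{b_0+b_2}8Q_-^2+\frac{b_0-b_2}8Q_{23}^2
+\frac{c_0+c_1}2Q_{12}^2+\frac{c_0-c_1}2Q_{13}^2\Big\}.
\label{eq:closed}
\end{equation}
In terms of $\eta=(1-s)/(1+s)$, the functions $\psi$ and $L$ have the Fourier series
\begin{equation}
\psi=2\sum_{j\ge0}\frac{(-1)^j\eta^{j+1/2}}{2j+1}\cos(2j+1)\phi,\qquad
L=-\ln\eta+2\sum_{j\ge1}\frac{(-1)^j(1-\eta^j)}j\cos2j\phi .
\end{equation}
The second series gives $(L)_j=(L)_{-j}$ directly. The other ingredients of $b_j$ and $c_j$ follow by multiplying series:
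\begin{align}
(T^2L)_j&=\frac{c^2}{4s^2}\big[(L)_{j-1}+2(L)_j+(L)_{j+1}\big],\nonumber\\
(T\psi)_0&=\frac{1-s}s,\qquad
(T\psi)_j=\frac{1-s}{2s}(-\eta)^{j-1}\Big(\frac1{2j-1}-\frac\eta{2j+1}\Big)\quad(j\ge1),\nonumber\\
(\psi^2)_0&={\rm Li}_2(\eta)-{\rm Li}_2(-\eta),\qquad
(\psi^2)_1=\eta-1-\frac{1-\eta^2}{2\eta}\ln s,\nonumber\\
(\psi^2)_2&=\frac1{2\eta}+\frac\eta6-\frac{2\eta^2}3+\frac{1-\eta^4}{4\eta^2}\ln s .
\end{align}
Thus $F_c$ contains only rational functions, logarithms and dilogarithms of $\sin\frac\theta2$.

As $\theta\to\pi$, the function $L$ produces the integrable Cooper logarithm. As $\theta\to0$, only the terms in $T\psi$ survive, and
\begin{equation}
F_c\to\frac\pi4\big\langle(5B^2+C^2)\,|\cos\phi|\big\rangle_\phi .
\label{eq:forward}
\end{equation}

\subsection{The logarithm at the third order}
\label{sect:log}

The relative wavefunction of two identical fermions vanishes linearly at short distance. The region $r\sim r_*$ therefore contributes $O(\lambda^jr_*^{3-j})=O(\lambda^3)$ to the $j$th Born term. These contributions add up to a non-universal $p$-wave scattering volume, whose definition for a $1/r^3$ tail is discussed in Ref.~\cite{crubellier}. For $j=3$, all distances $r_*\ll r\ll1$ contribute equally and produce the factor
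\begin{equation}
\ell=\ln\frac1{k_{f0}r_*}=\ln\frac1\lambda+O(1).
\end{equation}

Only one third order energy diagram contains this factor. The antisymmetrized vertex which excites two particles from the Fermi sea to a large momentum $p$ is $O(1/p)$. The hole-hole ladder, the particle-hole ring and the self-energy insertion each have one large momentum, two such vertices and two denominators. They converge as $\int d^3p/p^6$. The remaining diagram is the particle-particle ladder. For each occupied pair it equals $\int d^3r\,V|\Psi_1|^2$, where $\Psi_1$ is the first order correction to the pair wavefunction $\sqrt2\sin(\vec p\cdot\vec r)$, and now $\vec p=(\vec k-\vec k')/2$.

For $r_*\ll r\ll1$ we have $\Psi_1=\sqrt2\,Y(\hat r)+O(r)$. Pauli blocking involves only bounded momenta and $\Psi_1$ is odd, so blocking affects only the $O(r)$ term. The Schr\"odinger equation gives $\vec l^{\,2}Y=\frac{3\pi}2v(\hat r)\,\vec p\cdot\hat r$, where $\vec l$ is the angular momentum. The function $v\,\vec p\cdot\hat r$ has the $l=1$ part $\frac25\vec p\cdot Q\hat r$, and the rest has $l=3$. Hence
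\begin{equation}
Y=\frac\pi8\big[v(\hat r)\,\vec p\cdot\hat r+2\,\vec p\cdot Q\hat r\big].
\end{equation}
We use the spherical averages
\begin{equation}
\langle v\,\hat r\hat r\rangle=\frac{2Q}{15},\qquad
\langle v^2\hat r\hat r\rangle=\frac{2\tau_2+8Q^2}{105},\qquad
\langle v^3\hat r\hat r\rangle=\frac{8\tau_3+12\tau_2Q+48Q^3}{945},
\end{equation}
and the identity $Q^3=\frac12\tau_2Q+\frac13\tau_3$. They give $\langle vY^2\rangle=\frac{\pi^2}{840}\,\vec p\cdot(7\tau_2Q+4\tau_3)\vec p$. The radial integral is $\ell$, so the contribution to $F$ is
\begin{equation}
F_{\log}=-6\ell\,\langle vY^2\rangle=-\frac{\pi^2\ell}{140}\,s^2\,(7\tau_2Q_{11}+4\tau_3).
\label{eq:Flog}
\end{equation}
The quadratic dependence on $\vec p$ holds also inside the Fermi sea. Integrating it over the occupied $\vec k'$ gives the self-energy
\begin{equation}
\Sigma_{\log}(\vec k)=-\pi^2\ell\Big[k^2\Big(\frac{\tau_2v}{240}+\frac{\tau_3}{420}\Big)+\frac{\tau_3}{700}\Big].
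\label{eq:Slog}
\end{equation}

\subsection{Landau interaction on the deformed Fermi surface}

The exchange term $-v(\vec k-\vec k')$ must be evaluated on the deformed surface of Eq.~(\ref{eq:first}). Since $v(\vec k)-v(\vec k')=4scQ_{12}$, the deformation turns the direction of $\vec k-\vec k'$ from $\hat e_1$ to $\hat e_1+\frac13c^2Q_{12}\hat e_2$. As a function of the two directions $\hat k$ and $\hat k'$ with $\theta\ne\pi$, the full Landau interaction is therefore
\begin{equation}
F=v(\vec q)-Q_{11}+F_d+F_c+F_{\log}+O(\lambda^3),\qquad F_d=-\tfrac23c^2Q_{12}^2 .
\label{eq:total}
\end{equation}
The first two terms are the interaction used in Ref.~\cite{chan}.

\section{Self-energy and Fermi surface deformation}
\label{sect:self}

\subsection{Angular averages}

At fixed $\vec k$ we have $\vec k'=\vec k-2s\hat e_1$ and $d\Omega_{k'}=4s\,d\Omega_{e_1}$, with $s=\vec k\cdot\hat e_1>0$. The averages over $\hat e_1$ and $\phi$ combine into a uniform average over orthonormal frames $(\hat e_1,\hat e_\rho,\hat N)$. In such a frame $\vec k=(s,t,h)$ and $\vec k'=(-s,t,h)$, where $s=R\cos\psi$, $t=R\sin\psi$ and $R^2=1-h^2$. For any function $G(\vec k,\vec k')$,
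\begin{equation}
\langle F_cG\rangle_{k'}=2\big\langle R^2\cos^2\psi\,(B^2\Phi_B+C^2\Phi_C)\,G\big\rangle_{\hat N,\psi}.
\label{eq:frame}
\end{equation}
Here $\hat N$ and $\psi$ are independent and uniformly distributed. In particular $\langle R^{2j}\rangle=\frac23,\frac8{15},\frac{16}{35},\frac{128}{315}$ for $j=1,\dots,4$.

We denote the average over $0<\psi<\pi/2$ by a bar. All the integrals below reduce to
\begin{equation}
\overline{\psi^2}=\frac{\pi^2}{12},\quad
\overline{\psi^2\cos2j\psi}=\frac{(-1)^j}{2j^2},\quad
\overline{\psi\sin2j\psi}=\frac{(-1)^{j+1}}{2j},\quad
\overline L=2\ln2,\quad
\overline{L\cos2j\psi}=\frac1j ,
\label{eq:basic}
\end{equation}
with $j\ge1$. Define $I_j=\overline{y^j(\Phi_B+\Phi_C)}$, $J_j=\overline{y^j\cos4\psi\,(\Phi_B-\Phi_C)}$ and $J_*=\overline{y(\Phi_B-\Phi_C)}$. With
\begin{equation}
X=4\pi^2+16\ln2+17,
\end{equation}
Eq.~(\ref{eq:basic}) gives
\begin{align}
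I_1&=\ln2-\frac{\pi^2}{12}-\frac12,& I_2&=-\frac X{64},& I_3&=-\frac{5\pi^2}{96}-\frac{3\ln2}8-\frac{389}{1152},\nonumber\\
J_1&=-\frac5{36},& J_2&=\frac{25}{144}-\frac{5\ln2}{24},& J_*&=\frac{7\ln2-1}3 .
\label{eq:moments}
\end{align}

Next we decompose $Q$ about $\vec k$. Let $\hat n\perp\vec k$ be a unit vector and $\hat n'=\vec k\times\hat n$. Put
\begin{equation}
\beta=\tfrac12(Q_{nn}-Q_{n'n'}),\qquad a^2=Q_{kn}^2+Q_{kn'}^2,\qquad \kappa^2=\beta^2+Q_{nn'}^2 .
\end{equation}
The last two quantities do not depend on $\hat n$, and $\tau_2=\frac32v^2+2a^2+2\kappa^2$. We expand them in the $l=2$ and $l=4$ harmonics
\begin{equation}
H_2=\vec k\cdot Q^2\vec k-\frac{\tau_2}3,\qquad H_4=v^2-\frac47H_2-\frac{2\tau_2}{15},
\end{equation}
which gives $a^2=\frac15\tau_2+\frac37H_2-H_4$ and $\kappa^2=\frac15\tau_2-\frac67H_2+\frac14H_4$. In the uniaxial case, $H_2=\frac12u^2P_2$ and $H_4=\frac{18}{35}u^2P_4$, with $P_l=P_l(\cos\theta_k)$.

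For $\hat N=h\vec k+R\hat n$, the values of $B$ and $C$ at $\psi=0$ are
\begin{equation}
B_0=\tfrac34R^2v-RhQ_{kn}+\tfrac12(1+h^2)\beta,\qquad C_0=RQ_{kn'}-hQ_{nn'} .
\end{equation}
At other $\psi$, the pair $(B,C)$ is rotated by $2\psi$. Thus Eq.~(\ref{eq:frame}) becomes
\begin{equation}
\langle F_cs^{2j-2}\rangle_{k'}=\big\langle R^{2j}\big[(B_0^2+C_0^2)I_j+(B_0^2-C_0^2)J_j\big]\big\rangle_{\hat N}.
\end{equation}
The average over $\hat n$ gives
\begin{equation}
\langle B_0^2+C_0^2\rangle_{\hat n}=\frac{\tau_2}5-\frac67P_2(h)H_2+\frac14P_4(h)H_4,\qquad
\langle B_0^2-C_0^2\rangle_{\hat n}=\frac{35}{32}R^4H_4 ,
\end{equation}
and that over $h$ then yields
\begin{align}
{\cal A}\equiv\langle F_c\rangle_{k'}&=I_1\Big(\frac{2\tau_2}{15}+\frac{4H_2}{35}\Big)+\frac{J_1}2H_4,\nonumber\\
\langle F_cs^2\rangle_{k'}&=I_2\Big(\frac{8\tau_2}{75}+\frac{32H_2}{245}+\frac{2H_4}{315}\Big)+\frac{4J_2}9H_4 .
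\label{eq:A}
\end{align}

For the Hartree-Fock terms we write $\hat e_1=s\vec k+c\hat n$ and $\hat e_2=c\vec k-s\hat n$, where $s^2$ is uniform on $[0,1]$. Then
\begin{align}
Q_{11}&=vP_2(s)+2scQ_{kn}+c^2\beta,\qquad Q_{12}=sc\big(\tfrac32v-\beta\big)+Q_{kn}\cos\theta,\nonumber\\
v(\vec k')&=vP_2(\cos\theta)-4scQ_{kn}\cos\theta+4s^2c^2\beta ,
\end{align}
from which
\begin{equation}
\langle Q_{11}\rangle_{k'}=\frac v4,\qquad
\langle Q_{11}v(\vec k')\rangle_{k'}=\frac{\kappa^2}6,\qquad
\langle F_d\rangle_{k'}=-\frac{v^2}8-\frac{a^2}{18}-\frac{\kappa^2}{36}.
\label{eq:HFavg}
\end{equation}

\subsection{The correlation self-energy}

Let $\Sigma_c$ be the first variation of the last term in Eq.~(\ref{eq:E}), {\it i.e.}, the on-shell correlation self-energy. Two symmetries determine it from $F_c$. It is unchanged when $\vec k$ and the Fermi sea are translated together, and it is homogeneous of degree four when they are dilated together. Thus
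\begin{equation}
\nabla\Sigma_c=-\langle F_c\vec k'\rangle_{k'},\qquad \vec k\cdot\nabla\Sigma_c+{\cal A}=4\Sigma_c .
\label{eq:ward}
\end{equation}
Eliminating the gradient gives $\Sigma_c=\frac12\langle F_cs^2\rangle_{k'}$, or
\begin{equation}
\Sigma_c=-\frac X{1200}\tau_2-\frac X{980}H_2+\frac{6847-36\pi^2-8544\ln2}{181440}H_4 .
\label{eq:Sigma}
\end{equation}

\subsection{Fermi surface and ground state energy}

Let $\delta_2$ and $\mu_2$ be the second order terms of $k_f$ and of the chemical potential. By Eq.~(\ref{eq:HFavg}), the first order deformation of the sea changes the exchange self-energy by $-\kappa^2/36$. Using Eq.~(\ref{eq:first}), the condition $\epsilon(\vec k_f)=\mu$ becomes
\begin{equation}
\delta_2=\mu_2+\frac{v^2+\kappa^2}{36}-\Sigma_c .
\label{eq:delta2}
\end{equation}
Particle number conservation requires $\langle\delta_2\rangle=-\langle v^2\rangle/36=-\tau_2/270$, which fixes
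\begin{equation}
\mu_2=-\Big(\frac7{540}+\frac X{1200}\Big)\tau_2 .
\end{equation}
Including Eq.~(\ref{eq:Slog}), we obtain, up to $O(\lambda^3)$,
\begin{align}
k_f&=1+\frac v6-\frac{\tau_2}{270}+\frac{36\pi^2+144\ln2+83}{8820}H_2
+\frac{36\pi^2+8544\ln2-547}{181440}H_4+\frac{\pi^2\ell}{240}\tau_2v,
\label{eq:kf}\\
\mu&=\frac12+\mu_2-\frac{2\pi^2\ell}{525}\tau_3,\qquad
\frac EN=\frac3{10}-\Big(\frac1{180}+\frac X{2800}\Big)\tau_2-\frac{\pi^2\ell}{700}\tau_3 .
\label{eq:eos}
\end{align}
The energy follows from $\mu$ because its three terms scale as $k_{f0}^2$, $k_{f0}^4$ and $k_{f0}^5$.

In the uniaxial case, the second order coefficients are
\begin{equation}
\delta_2=u^2\Big(-\frac1{180}+0.03051P_2+0.01624P_4\Big),\qquad 2\mu_2=-0.20781u^2 .
\end{equation}
They agree with the Monte Carlo values $0.031$, $0.016$ and $-0.21$ of Ref.~\cite{krieg}. In ordinary units, the correlation energy density at particle density $n$ is
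\begin{equation}
{\cal E}_c=-\frac{(6\pi^2)^{4/3}X}{1050\pi^2}\,\frac{md^4}{\hbar^2}n^{7/3}=-1.505\,\frac{md^4}{\hbar^2}n^{7/3}.
\end{equation}
This corrects the coefficient $-0.66$ reported for the same integral in Ref.~\cite{liu}.

The constant $X$ also has an exact check. The spin and isospin traces of iterated massless pion exchange give a combination of our orientation-averaged kernel and the contact kernel. The latter yields the constant $11-2\ln2$ of Huang and Yang \cite{hy}. The combination is $X+20(11-2\ln2)=4\pi^2+237-24\ln2$, which is the constant found for nuclear matter by Kaiser, Fritsch and Weise \cite{kfw}.

\subsection{Fermi velocity}

The exchange self-energy is homogeneous of degree three under dilations. We apply this to the deformed sea and add the second identity of Eq.~(\ref{eq:ward}). To the second order, $w\equiv\vec k_f\cdot\nabla\epsilon$ then satisfies
\begin{equation}
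w=3\mu-\tfrac12k_f^2+\Sigma_c-\big\langle k_f^3(\hat k')\,(F_d+F_c-Q_{11})\big\rangle_{k'} .
\end{equation}
We insert Eqs.~(\ref{eq:HFavg}) and (\ref{eq:delta2}), and add the contribution of $\Sigma_{\log}$:
\begin{equation}
w=1+\frac v{12}+2\mu_2+2\Sigma_c-{\cal A}+\frac{3v^2+3\kappa^2+2a^2}{36}-\frac{\pi^2\ell}{210}\tau_3 .
\label{eq:w}
\end{equation}
The radial velocity is $w/k_f$. The velocity is normal to the Fermi surface, so its magnitude is $(w/k_f)(1+a^2/18)$. In the uniaxial case, to the second order,
\begin{equation}
|\vec v_f|=1-\frac u{12}P_2-u^2(0.1675+0.0476P_2-0.0263P_4).
\end{equation}
The Monte Carlo values in Ref.~\cite{krieg} are $0.17$, $0.048$ and $0.027$. The first two agree with ours, and the third differs by one unit in its last digit.

\section{Landau interaction matrices}
\label{sect:matrix}

We now take the uniaxial case, with the normalization of Ref.~\cite{chan},
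\begin{equation}
F=\sum_{ll'm}\frac{4\pi F_{ll';m}}{\sqrt{(2l+1)(2l'+1)}}\,Y^*_{lm}(\hat k)\,Y_{l'm}(\hat k') .
\end{equation}
The second order term $F^{(2)}=F_d+F_c$ is parity even and quadratic in $Q$, so it contains tensors of ranks 0, 2 and 4. By the Wigner-Eckart theorem it couples only $l'=l,\,l\pm2,\,l\pm4$. Each matrix element is an average of the form (\ref{eq:frame}) with a polynomial $G$, plus a rational contribution from $F_d$. By Eq.~(\ref{eq:basic}), it equals $g^2$ times a rational combination of $1$, $\pi^2$ and $\ln2$, apart from the square roots which normalize the harmonics.

To evaluate the lowest elements, let $\vec\zeta$ be the components of $\hat z$ in the frame $(\hat e_1,\hat e_\rho,\hat N)$. When $\vec k$ is also averaged, $\vec\zeta$ is a uniform unit vector independent of $(s,t,h)$. We have $B=\frac g2(\zeta_1^2-\zeta_2^2)$ and $C=g\zeta_1\zeta_2$. The cosines $x=\cos\theta_k$ and $x'=\cos\theta_{k'}$ equal $\pm s\zeta_1+t\zeta_2+h\zeta_3$. For $G=1,\ x^2,\ xx',\ x^2x'^2$, the $\vec\zeta$ averages of $B^2G/g^2$ (upper sign) and $C^2G/g^2$ (lower sign) are, respectively,
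\begin{equation}
\frac1{15},\qquad\frac{1+2R^2}{105},\qquad\frac{1+2R^2-6s^2}{105},\qquad
\frac{3+12R^2+(3\pm3)R^4-24(1+R^2)s^2+48s^4}{945}.
\end{equation}
For $F_d$, one takes the lower sign at $R=1$ and integrates with the weight $-\frac23(1-s^2)\,d(s^2)$. With $[G]=\langle F^{(2)}G\rangle_{k,k'}/g^2$, we find
\begin{align}
[1]&=\frac{4I_1-1}{45},\qquad [s^2]=\frac{16I_2}{225}-\frac1{135},\qquad [s^4]=\frac{32I_3}{525}-\frac1{270},\nonumber\\
[x^2]&=\frac{52I_1}{1575}-\frac1{105},\qquad [xx']=\frac{52I_1-96I_2}{1575}-\frac1{315},\qquad
[s^2xx']=\frac{304I_2-576I_3}{11025},\nonumber\\
[x^2x'^2]&=\frac{684I_1-1664I_2+1536I_3+96J_*}{33075}-\frac1{405}.
\end{align}

In units of $g^2$, the diagonal elements follow from
\begin{align}
F^{(2)}_{ll;0}&=(2l+1)^2[P_l(x)P_l(x')],\qquad F^{(2)}_{22;\pm1}=\tfrac{75}2[xx'(1-2s^2-xx')],\nonumber\\
\sum_mF^{(2)}_{ll;m}&=(2l+1)^2[P_l(1-2s^2)] .
\end{align}
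The elements $F^{(2)}_{0l;0}$ are the Legendre coefficients of ${\cal A}+\langle F_d\rangle_{k'}$. The results are listed below, next to the first order values of Refs.~\cite{fregoso,chan}.
\begin{equation}
\begin{array}{c|c|l|r}
ll';m&F^{(1)}/g&\qquad F^{(2)}/g^2&\\ \hline
00;0&\frac23P_2(\cos\theta_q)&-(\pi^2-12\ln2+9)/135&-0.0782\\
02;0&-1/6&-(2\pi^2-24\ln2+27)/945&-0.0319\\
04;0&0&-1/30&-0.0333\\
11;0&3/5&(10\pi^2+456\ln2-33)/1050&0.3636\\
11;\pm1&-3/10&(\pi^2+180\ln2-25)/525&0.2088\\
22;0&5/21&(2\pi^2+1560\ln2-915)/2646&0.0703\\
22;\pm1&5/42&(6\pi^2+24\ln2-797)/2646&-0.2725\\
22;\pm2&-5/21&(2256\ln2-1103)/5292&0.0871
\end{array}
\label{eq:table}
\end{equation}
The element $F_{04;0}$ shows that the two new diagonals are present. The first order relation $\sum_mF_{ll;m}=0$ no longer holds. The logarithmic term is a quadratic form in $\vec k-\vec k'$, so it affects only the blocks $ll'=00,\,02,\,20$ and $11$.

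\section{Thermodynamic quantities}
\label{sect:thermo}

\subsection{Specific heat}

The angle-resolved density of states is ${\cal N}=k_f^3/w$ in units of $N_0$. Its average is the ratio of the specific heat to that of the free gas. Since $\langle k_f^3\rangle=1$, the second order part of $\langle{\cal N}\rangle$ is $-\langle w_2\rangle-\frac5{144}\langle v^2\rangle$, where $w_2$ is the second order part of Eq.~(\ref{eq:w}). This gives
\begin{align}
\frac{C_{FL}}{C_{FG}}&=1+\Big(-\frac{19}{1080}+\frac X{300}+\frac{2I_1}{15}\Big)\tau_2+\frac{\pi^2\ell}{210}\tau_3\nonumber\\
&=1+\frac{12\pi^2+1008\ln2-149}{5400}\,\tau_2+\frac{\pi^2\ell}{210}\tau_3 .
\end{align}
The self-consistent Hartree-Fock theory retains only $-19\tau_2/1080$, and so predicts a decrease. Correlations turn it into an increase for every nonzero $Q$. In the uniaxial case the second order term is $+0.1856u^2$, compared with $-0.0264u^2$ at the Hartree-Fock level.

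\subsection{Susceptibilities and stability}

The inverse static density response at long wavelength is $V(\vec q)+\partial\mu/\partial n$. From Eq.~(\ref{eq:eos}),
\begin{equation}
\frac{N_0}{\chi_n(\hat q)}=1+v(\vec q)-\Big(\frac7{135}+\frac X{300}\Big)\tau_2-\frac{2\pi^2\ell}{105}\tau_3 .
\label{eq:chin}
\end{equation}

For a general distortion of the Fermi surface, the susceptibility matrix is $N_0K^{-1}$ with $K={\cal N}^{-1}+F$. We evaluate it in the biaxial channel $(l,m)=(2,\pm2)$ of the uniaxial gas, where an instability was proposed in Ref.~\cite{fregoso}. Eqs.~(\ref{eq:delta2}) and (\ref{eq:w}) give, to the second order,
\begin{align}
{\cal N}^{-1}&=1-\frac{5v}{12}-\mu_2+5\Sigma_c-{\cal A}+\frac{v^2}8+\frac{a^2}{18}\nonumber\\
&=1-\frac{5u}{12}P_2-u^2(0.15087+0.08879P_2-0.07950P_4).
\end{align}
For $|m|=2$, the matrix elements between normalized harmonics are $\langle2|P_2|2\rangle=-\frac27$, $\langle2|P_4|2\rangle=\frac1{21}$ and $\langle4|P_2|2\rangle=\frac{\sqrt3}7$. We also need $F^{(1)}_{24;2}=-\sqrt{60}\,u/112$ from Ref.~\cite{chan}. The Landau elements enter $K$ divided by $\sqrt{(2l+1)(2l'+1)}$. With the last row of Eq.~(\ref{eq:table}), we find $K_{22}=1+u/21-0.0825u^2$ and $K_{24}=-11\sqrt3\,u/168$. Therefore
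\begin{equation}
\frac{N_0}{\chi_{2,\pm2}}=K_{22}-K_{24}^2=1+\frac u{21}-0.0954u^2+O(u^3).
\label{eq:chi22}
\end{equation}

If Eq.~(\ref{eq:chin}) is truncated at the second order, it first vanishes for $\vec q\perp\hat z$ at $u\approx1.06$, or $\lambda\approx0.085$. The estimate in Ref.~\cite{chan} is $\lambda=0.135$. At $u\approx1.06$, Eq.~(\ref{eq:chi22}) is still about $0.94$. These numbers are extrapolations, since $u$ is not small there. They suggest that correlations advance the collapse while the biaxial channel stays stiff.

\section{Zero sound along the polar axis}
\label{sect:sound}

For $\vec q\parallel\hat z$ in the uniaxial gas, the collisionless transport equation reads
\begin{equation}
(\omega/q-v_z)\,\nu(\hat k)=v_z\,\big\langle F(\hat k,\hat k')\,{\cal N}(\hat k')\,\nu(\hat k')\big\rangle_{k'} ,
\label{eq:kinetic}
\end{equation}
where $v_z$ is the $z$ component of the Fermi velocity. We write $\omega/q=v_p(1+\varepsilon)$, where the polar velocity $v_p$ marks the edge of the continuum. At weak coupling $\varepsilon$ is exponentially small in the inverse of the forward amplitude. The second order part of $F$ therefore changes $\varepsilon$ by a finite factor. Zero sound in the contact gas is treated beyond the first order in Ref.~\cite{taillat}, and in the two-dimensional dipolar gas in Refs.~\cite{lu2012,lu2013}.

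By Eq.~(\ref{eq:first}), $v_z=x[1-u/3+uP_2(x)/4]$ to the first order. Near the pole, $v_z/v_p\simeq1-(1+g/2)(1-x)$ and ${\cal N}\simeq1+5g/18$. The first order interaction is $g[1-(\hat z\cdot\hat e_1)^2]$, which equals $g(1+x')/2$ for $\hat k=\hat z$. It has the unique limit $g$ when both momenta approach the pole, as noted in Ref.~\cite{ronen}. In the same limit $F_d$, $F_{\log}$ and $C$ vanish, while $B=-\frac g2\cos^2\phi$. Eq.~(\ref{eq:forward}) then gives
\begin{equation}
F(\hat z,\hat z)=g+\frac{5\pi g^2}{16}\langle|\cos\phi|^5\rangle_\phi=g+\frac{g^2}3 .
\end{equation}

We substitute $\nu=v_z\varphi/(\omega/q-v_z)$ and separate the contribution of the pole. For an axially symmetric $\varphi$ which is regular there, as $\varepsilon\to0$,
\begin{align}
\Big\langle\frac{{\cal N}v_z\,\varphi}{\omega/q-v_z}\Big\rangle&=\Lambda\,\varphi(1)+{\cal R}[\varphi],\qquad
\Lambda=\frac12\Big[1-\frac{2g}9+O(g^2)\Big]\ln\frac2\varepsilon,\nonumber\\
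{\cal R}[\varphi]&=\frac12\int_{-1}^1dx\,\frac{x\varphi(x)-\varphi(1)}{1-x}+O(g).
\end{align}
The omitted terms vanish as a power of $\varepsilon$. Eq.~(\ref{eq:kinetic}) becomes $\varphi(\hat k)=\Lambda F(\hat k,\hat z)\varphi(1)+{\cal R}[F(\hat k,\cdot)\varphi]$. The last term contains no large logarithm and can be iterated. Setting $\hat k=\hat z$, we obtain
\begin{equation}
\frac1\Lambda=F(\hat z,\hat z)+\frac{g^2}4{\cal R}\big[(1+x)^2\big]+O(g^3)=g+\frac{g^2}3-\frac{13g^2}{12}+O(g^3).
\end{equation}
No truncation in partial waves has been made. It follows that $\ln(2/\varepsilon)=2/g+35/18$, up to terms which vanish with $g$. Thus
\begin{equation}
\frac\omega{v_pq}-1\simeq2\,e^{-35/18}\exp\Big(-\frac1{3\pi\lambda}\Big),\qquad\lambda\to0 .
\end{equation}
Without $F_c$, the constant $35/18$ would be $47/18$. Even the full Hartree-Fock transport equation therefore underestimates the separation from the continuum by the factor $e^{2/3}\approx1.95$ at weak coupling.

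\section{Conclusions and Outlook}
\label{sect:concl}

We have extended the Landau theory of the 3D dipolar Fermi gas from the first order through all the orders which precede the first dependence on the short-range potential. Eqs.~(\ref{eq:closed}), (\ref{eq:Flog}) and (\ref{eq:total}) give the Landau interaction in closed form for an arbitrary dipolar tensor. They lead to five-diagonal Landau matrices and to exact coefficients for the Fermi surface and the equation of state. The Hartree-Fock theory misses the sign of the specific heat correction and the prefactor of the polar zero sound, however weak the coupling is.

The dipolar length and peak density quoted in Ref.~\cite{biswas} correspond to $u\approx0.7$. There, the second order terms raise the specific heat by about 9\% and lower $\partial\mu/\partial n$ by about 20\%. A quantitative comparison will also require the trap, the finite temperature and the non-universal $O(\lambda^3)$ terms. We have not treated multi-component gases or sound propagating away from the axis. Eq.~(\ref{eq:total}) supplies the kernel for the latter problem.

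\end{document}
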